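\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bfR}{\mathbb{R}}
\newcommand{\bfS}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Self-shrinking ends asymptotic to isoparametric cones]
{A short construction of self-shrinking ends asymptotic to isoparametric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Spruck proved that the cone over a nonminimal isoparametric hypersurface of $\bfS^n$ is the asymptotic cone of a self-shrinking end, and that this end is a radial graph reaching past the minimal hypersurface of the isoparametric family. We give a short elementary proof of their theorem. When the profile is written as a function of $|X|^{-2}$, its slope is trapped between two constants, and this is enough to solve the singular initial value problem at infinity.
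\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\Sigma\subset\bfR^{n+1}$, $n\ge2$, be a hypersurface with position vector $X$, unit normal $\nu$ and mean curvature $H=-\dv\nu$. The dilates $\sqrt{-t}\,\Sigma$, $t<0$, move by mean curvature exactly when
\begin{equation}\label{shrinker}
H=-\tfrac12\,X\cdot\nu ,
\end{equation}
and $\Sigma$ is then called a self-shrinker. Such hypersurfaces model the singularities of the flow \cite{Hu}. Wang \cite{W} showed that a self-shrinking end asymptotic to a regular cone is determined by that cone.

The existence of such ends is known for special cones. Kleene and M{\o}ller \cite{KM} treated rotationally symmetric cones, and Guo \cite{G} and Alencar, Batista and Silva Neto \cite{ABS} extended this to other curvature flows. Park \cite{P1,P2} constructed bi-rotational ends. Chang and Spruck \cite{CS} treated the cone over any nonminimal \emph{isoparametric} hypersurface $\Gamma\subset\bfS^n$, that is, a compact connected embedded hypersurface with constant principal curvatures. This class contains infinitely many inhomogeneous examples \cite{FKM}. Our purpose is to give a simple proof of their theorem.

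The only geometric input is the structure theorem of M\"unzner \cite{M1,M2}. If $\Gamma$ has $g$ distinct principal curvatures, then $\Gamma$ is a regular level set of a smooth surjection $f:\bfS^n\to[-1,1]$ satisfying
\[
|\nabla f|^2=g^2(1-f^2),\qquad \Delta f+g(n+g-1)f=\tfrac12 g^2(m_2-m_1),
\]
where $m_1,m_2$ are positive integers with $g(m_1+m_2)=2(n-1)$. On the set $\{|f|<1\}$ write $f=\cos g\theta$ with $0<\theta<\pi/g$. The two equations become
\begin{equation}\label{theta}
|\nabla\theta|=1,\qquad
\Delta\theta=\frac g2\Big(m_1\cot\frac{g\theta}2-m_2\tan\frac{g\theta}2\Big).
\end{equation}
Thus the level sets of $\theta$ are the hypersurfaces parallel to $\Gamma$. Their mean curvature $\Delta\theta$ (for the normal $-\nabla\theta$) decreases strictly from $+\infty$ to $-\infty$, so exactly one of them is minimal.

Suppose $\Gamma=\{\theta=\theta_0\}$ is not minimal. Replacing $f$ by $-f$ if necessary, we may assume $\Delta\theta>0$ on $\Gamma$. Then $d=\theta-\theta_0$ is the signed distance to $\Gamma$, with values in $I=(-\theta_0,\pi/g-\theta_0)$. The minimal hypersurface of the family is $\{d=d_0\}$ for some $d_0>0$, and
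\begin{equation}\label{h}
|\nabla d|=1,\qquad \Delta d=h(d),\qquad h\in C^\infty(I),\qquad h>0\ \text{ on }[0,d_0).
\end{equation}

\begin{theorem}[Chang--Spruck {\cite[Theorem 1.1]{CS}}]\label{main}
Let $C$ be the cone over a nonminimal isoparametric hypersurface $\Gamma\subset\bfS^n$. There are $\e>0$ and $\varphi\in C^\infty(0,d_0+\e]$ such that the radial graph
\[
\Sigma=\{e^{\varphi(d(z))}z:\ z\in A\},\qquad A=\{z\in\bfS^n:\ 0<d(z)\le d_0+\e\},
\]
is a properly embedded end which satisfies \eqref{shrinker}, lies outside $C$, and is asymptotic to $C$:
\begin{equation}\label{asym}
\varphi(d)\to\infty\quad\text{and}\quad d\,e^{\varphi(d)}\to0\qquad\text{as } d\to0 .
\end{equation}
\end{theorem}

Condition \eqref{asym} is the definition of ``asymptotic'' used in \cite{CS}. We also show that $\lambda\Sigma\to C$ smoothly as $\lambda\to0$, which is the definition used in \cite{W}. Nonminimality of $\Gamma$ is a standing assumption in \cite[Section 2]{CS}, and the statement is false without it (Remark \ref{minimal}).

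The difficulty in the theorem is a singular initial value problem at $|X|=\infty$. In \cite{CS} it is solved by regularizing the equation, tuning the initial slope to match a formal power series to high order, and proving energy estimates for all derivatives with the Fa\`a di Bruno formula. We leave the equation unchanged and move the initial point off the singularity. A single estimate is then needed, and it follows from the sign of the equation at two constant slopes.

The reduction to an ordinary differential equation, the variable $|X|^{-2}$, and the monotone quantity that carries the solution past $d_0$ all come from \cite{CS}; we derive them again below. Taking a limit of solutions started at a large finite radius is also a known device. It is used for Ricci solitons in \cite[Appendix B]{KW}, and for the rotational and bi-rotational ends in \cite{ABS} and \cite[Section 3]{P2}. Trapping solutions between barriers is classical; see the funnels of \cite{HW}. Our contribution is the observation that, in the variable $|X|^{-2}$, two constant barriers suffice for every isoparametric cone. No fixed point theorem, invariant manifold or asymptotic expansion is needed.

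Section \ref{sec2} derives the equation and Section \ref{sec3} contains the slope estimate. The proof of Theorem \ref{main} is completed in Section \ref{sec4}. Section \ref{sec5}, which is not needed for that proof, establishes smoothness at infinity. We do not revisit the uniqueness and Gevrey regularity results of \cite{CS}, which are not part of Theorem \ref{main}.

\section{The equation for a radial graph over an isoparametric family}\label{sec2}

Put $w=\sqrt{1+\varphi'^2}$. The radial graph $X=e^{\varphi(d(z))}z$ has unit normal $\nu=(z-\varphi'\nabla d)/w$, so $X\cdot\nu=e^\varphi/w$. Extending $\nu$ to be constant along rays and using \eqref{h}, we find
\[
-H=\dv\nu=e^{-\varphi}\Big(\frac nw-\dv_{\bfS^n}\frac{\varphi'\nabla d}{w}\Big)
=\frac{e^{-\varphi}}w\Big(n-\frac{\varphi''}{1+\varphi'^2}-h\varphi'\Big).
\]
Hence \eqref{shrinker} is equivalent to
\begin{equation}\label{phi}
\frac{\varphi''}{1+\varphi'^2}+h(d)\varphi'=n-\frac12e^{2\varphi}.
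\end{equation}

Near infinity we regard $d$ as a function $\gamma$ of $s=|X|^{-2}$. If $\gamma'>0$ and $\varphi$ is defined by $\varphi(\gamma(s))=-\frac12\log s$, then
\[
\varphi'=-\frac1{2s\gamma'},\qquad
\frac{\varphi''}{1+\varphi'^2}=\frac{2(s\gamma''+\gamma')}{\gamma'(1+4s^2\gamma'^2)} .
\]
After multiplication by $2s\gamma'(1+4s^2\gamma'^2)$, equation \eqref{phi} therefore becomes
\begin{equation}\label{gamma}
4s^2\gamma''=F(s,\gamma,\gamma'),
\end{equation}
where
\[
F(s,y,p)=(1+4s^2p^2)\big(h(y)-(1-2ns)p\big)-4sp .
\]
All that we shall use about $F$ is that it is smooth on $\bfR\times I\times\bfR$ and that
\begin{equation}\label{F0}
F(0,y,p)=h(y)-p .
\end{equation}

\section{Approximation and a slope estimate}\label{sec3}

Let $a=h(0)/2$ and $b=2h(0)$. By \eqref{F0} we have $F(0,0,a)>0>F(0,0,b)$. By continuity we can fix $s_0>0$ so small that $bs_0<d_0$ and
\begin{equation}\label{signs}
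F(s,y,a)>0>F(s,y,b)\qquad\text{for } 0\le s\le s_0,\quad 0\le y\le bs_0 .
\end{equation}
Equation \eqref{gamma} is regular for $s>0$. For $0<\delta<s_0$ let $\gamma_\delta$ be its solution with
\[
\gamma_\delta(\delta)=h(0)\delta,\qquad \gamma_\delta'(\delta)=h(0).
\]

\begin{lemma}\label{trap}
The solution $\gamma_\delta$ exists on $[\delta,s_0]$, and on this interval
\begin{equation}\label{bounds}
a\le\gamma_\delta'\le b,\qquad as\le\gamma_\delta\le bs .
\end{equation}
\end{lemma}

\begin{proof}
As long as the first pair of inequalities holds, the second follows by integration. Suppose that $\gamma_\delta'$ reaches $a$ or $b$ for the first time at $s_1\in(\delta,s_0]$. If it reaches $a$, then $\gamma_\delta''(s_1)\le0$, whereas \eqref{gamma} and \eqref{signs} give $\gamma_\delta''(s_1)>0$. If it reaches $b$, then $\gamma_\delta''(s_1)\ge0$, whereas they give $\gamma_\delta''(s_1)<0$. So \eqref{bounds} holds on the part of $[\delta,s_0]$ where the solution exists. Since these bounds confine $(\gamma_\delta,\gamma_\delta')$ to a compact subset of $I\times\bfR$, the solution exists on all of $[\delta,s_0]$.
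\end{proof}

\section{Existence}\label{sec4}

\begin{theorem}\label{local}
Equation \eqref{gamma} has a solution $\gamma\in C^\infty(0,s_0]$ with $a\le\gamma'\le b$ and $as\le\gamma\le bs$.
\end{theorem}

\begin{proof}
By \eqref{gamma} and \eqref{bounds}, $|\gamma_\delta''|\le K/s^2$ with $K$ independent of $\delta$. By the Arzel\`a--Ascoli theorem, $\gamma_\delta$ converges in $C^1$ on compact subsets of $(0,s_0]$ along some sequence $\delta\to0$. By \eqref{gamma} the second derivatives converge as well. The limit solves \eqref{gamma}, is therefore smooth, and inherits the bounds \eqref{bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\gamma$ of Theorem \ref{local} is an increasing diffeomorphism from $(0,s_0]$ onto $(0,d_1]$, where $d_1=\gamma(s_0)\le bs_0<d_0$. By Section \ref{sec2}, the formula $\varphi(\gamma(s))=-\frac12\log s$ defines a solution of \eqref{phi} on $(0,d_1]$. The bounds $as\le\gamma\le bs$ say that
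\[
a\le d\,e^{2\varphi(d)}\le b ,
\]
and this implies \eqref{asym}.

Now continue $\varphi$ to the right as a solution of the regular equation \eqref{phi}, and set
\[
E=\log(1+\varphi'^2)+\tfrac12e^{2\varphi}-2n\varphi .
\]
Multiplying \eqref{phi} by $2\varphi'$ gives
\begin{equation}\label{energy}
E'=-2h\varphi'^2 ,
\end{equation}
so $E$ is nonincreasing for $d\le d_0$. The sublevel sets of $E$ in the $(\varphi,\varphi')$ plane are compact. Hence the solution cannot blow up in $[d_1,d_0]$, and it exists on $(0,d_0+\e]$ for some $\e>0$.

The radial graph $\Sigma$ satisfies \eqref{shrinker}. It is diffeomorphic to $\Gamma\times(0,d_0+\e]$, it is properly embedded because $\varphi\to\infty$ as $d\to0$, and it lies outside $C$ because $d>0$ on $A$.
\end{proof}

\begin{remark}\label{minimal}
If $\Gamma$ is minimal, then $h<0$ for $d>0$ by \eqref{theta}, whichever side is taken to be positive. By \eqref{energy}, any solution of \eqref{phi} on $(0,\e]$ then satisfies $E\le E(\e)$. So $\varphi$ is bounded and \eqref{asym} fails. In this case the cone $C$ is itself a self-shrinker.
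\end{remark}

\section{Further regularity of the solution}\label{sec5}

\begin{theorem}\label{smooth}
The solution in Theorem \ref{local} belongs to $C^\infty[0,s_0]$, and $\gamma'(0)=h(0)$. Consequently $\lambda\Sigma\to C$ in $C^\infty_{\rm loc}(\bfR^{n+1}\setminus\{0\})$, with multiplicity one, as $\lambda\to0$.
\end{theorem}

\begin{proof}
We show by induction that every derivative of $\gamma$ is bounded on $(0,s_0]$. Suppose that $\gamma,\gamma',\dots,\gamma^{(k)}$ are bounded, as we know for $k=1$, and put $u=\gamma^{(k+1)}$. Differentiating \eqref{gamma} $k$ times gives
\[
4s^2u'=\big(F_p(s,\gamma,\gamma')-8ks\big)u+R_k ,
\]
where $R_k$ is a smooth function of $s,\gamma,\dots,\gamma^{(k)}$ and hence is bounded. By \eqref{F0} the coefficient of $u$ tends to $-1$ as $s\to0$. So there are $s_1,M>0$ such that, on $(0,s_1]$,
\[
s^2u'\le-1\ \text{ where } u\ge M,\qquad s^2u'\ge1\ \text{ where } u\le-M .
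\]
Suppose $u(\sigma)>M$ for some $\sigma\le s_1$. Then $u$ increases as $s$ decreases from $\sigma$, so $u>M$ on all of $(0,\sigma]$, and integration gives $u(s)\ge 1/s-1/\sigma$. This makes $\gamma^{(k)}$ unbounded, a contradiction. The same argument applies to $-u$. Thus $|u|\le M$ on $(0,s_1]$, which completes the induction. It follows that $\gamma\in C^\infty[0,s_0]$, and setting $s=0$ in \eqref{gamma} gives $\gamma'(0)=h(0)$.

Finally, for some fixed $R$, the part of $\lambda\Sigma$ outside the ball of radius $\lambda R$ is parametrized by
\[
(r,x)\longmapsto r\big(\cos\gamma(\lambda^2/r^2)\,x+\sin\gamma(\lambda^2/r^2)\,\nabla d(x)\big),
\qquad r>\lambda R,\quad x\in\Gamma .
\]
Since $\gamma$ is smooth up to $s=0$ and $\gamma(0)=0$, these maps converge as $\lambda\to0$ to the parametrization $(r,x)\mapsto rx$ of $C$, smoothly on compact subsets of $(0,\infty)\times\Gamma$.
\end{proof}

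\end{document}
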